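\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\NR}{\mathcal{N}}
\newcommand{\PN}{\mathcal{PN}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\z}{\mathbf{0}}

\title[The Nordstrom-Robinson codes from a single block]{Reconstructing the Nordstrom-Robinson codes\\ from a single block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B25, 05E18 (primary), 05B05 (secondary)}

\begin{document}

\begin{abstract}
Gillespie and Praeger showed that the Nordstrom-Robinson code and its punctured code are, up to equivalence, the only binary completely regular codes with length and minimum distance $(16,6)$ and $(15,5)$, and that both are completely transitive. Their proof depends on Snover's uniqueness theorem, on the Mathieu group $M_{24}$, and on tables of designs and orbits. We give a short proof by counting which needs none of these. We show that the code can be rebuilt from one codeword and one suitably ordered block of its minimum weight design. This gives uniqueness and complete transitivity together, and Snover's theorem is a by-product.
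\end{abstract}

\maketitle

\section{Introduction}

The Nordstrom-Robinson code $\NR$ is a binary code of length $16$ with $256$ codewords and minimum distance $6$. It was found by Nordstrom and Robinson \cite{nord} and by Semakov and Zinoviev \cite{semzin69}. Snover \cite{snover} proved that it is determined up to equivalence by these three parameters, as is the punctured code $\PN$. Both codes are \emph{completely regular} \cite{szz}; for a survey of such codes see \cite{brz}. Gillespie and Praeger showed that complete regularity can replace the hypothesis on the number of codewords, and that the regularity is accounted for by symmetry.

\begin{theorem}[{\cite[Theorem 1.1]{gp}}]\label{mainthm}
Let $C$ be a binary completely regular code of length $m$ and minimum distance $\delta$. If $(m,\delta)=(16,6)$ then $C$ is equivalent to $\NR$, and if $(m,\delta)=(15,5)$ then $C$ is equivalent to $\PN$. In both cases $C$ is completely transitive.
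\end{theorem}

This result is used, for example, in the classification of completely transitive codes by Bailey and Hawtin \cite{bh}. The only proof we know of is the original one, which has two independent halves. The first shows that $|C|=256$, using tables of designs, a structure theorem for non-antipodal completely regular codes and Delsarte's inequalities, and then invokes Snover's theorem. The second establishes complete transitivity from the Golay code and $M_{24}$, Berlekamp's determination of the permutation groups of the two codes \cite{berl}, the list of $2$-transitive groups of degree $16$, and tables of orbits and characters.

We give a proof whose only external input is that $\NR$ is a $(16,256,6)$ code. Call a code of length $16$ and minimum distance $6$ \emph{saturated} if the codewords nearest to any given codeword form a $3$-$(16,6,4)$ design. Both halves of Theorem \ref{mainthm} come from the following statement.

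\begin{theorem}\label{rigid}
Let $D$ and $D^*$ be saturated codes, let $\alpha\in D$ and $\alpha^*\in D^*$, and let $(a,b,c)$ and $(a^*,b^*,c^*)$ be triples of distinct entries. Then some equivalence from $D$ to $D^*$ maps $\alpha$ to $\alpha^*$ and $(a,b,c)$ to $(a^*,b^*,c^*)$.
\end{theorem}

Taking $D^*=\NR$ gives uniqueness, and taking $D=D^*=\NR$ gives all the automorphisms we need.

Some of the ingredients are old. As in \cite{gp}, we begin the study of a completely regular code with its minimum weight design, whose index is $2$ or $4$. Lemmas \ref{design} and \ref{johnson} are known, and we include their short proofs. The labelling of sixteen points by six symbols and their ten partitions into two triples, which emerges in Lemma \ref{label}, is the classical notation for the Kummer configuration, one of the three biplanes on sixteen points (see \cite{as} for these biplanes). We have not been able to consult \cite{snover}, and we claim no priority for the uniqueness of the design in Section \ref{sec:design}. What we offer is the short route to Theorem \ref{mainthm}.

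Section \ref{prelim} contains the definitions and three counting lemmas. In Section \ref{sec:design} we reconstruct the design from one of its blocks. In Section \ref{ctr} we prove Theorem \ref{rigid} and deduce that $\NR$ and $\PN$ are completely transitive. The proof of Theorem \ref{mainthm} is completed in Section \ref{sec:proof}.

\section{Definitions and Preliminaries}\label{prelim}

Let $M$ be a set of $m$ \emph{entries}, also called \emph{points}. We identify each vertex of the Hamming graph $\Gamma=H(m,2)$ with its support in $M$. Thus addition in $\F_2^m$ is symmetric difference, the \emph{weight} of $\alpha$ is $|\alpha|$, and $d(\alpha,\beta)=|\alpha+\beta|$. The automorphisms of $\Gamma$ are the maps $\alpha\mapsto\alpha^\sigma+\beta$, where $\beta$ is a vertex and $\sigma$ is a permutation of $M$; such a map acts on entries as $\sigma$.

A \emph{code} is a non-empty set $C$ of vertices, and it is an $(m,|C|,\delta)$ code if its minimum distance is $\delta$. An \emph{equivalence} between two codes is an automorphism of $\Gamma$ mapping one onto the other, and $\Aut(C)$ is the group of equivalences from $C$ to itself. We write $C_i$ for the set of vertices at distance $i$ from $C$. The largest $i$ with $C_i\neq\emptyset$ is the \emph{covering radius}. We \emph{puncture} a code by deleting one entry from all its codewords, and \emph{extend} it by appending a parity check entry.

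\begin{definition}
A code $C$ is \emph{completely regular} if, for all $i$ and $k$, every vertex of $C_i$ has the same number of codewords at distance $k$. It is \emph{completely transitive} if every non-empty $C_i$ is an orbit of $\Aut(C)$.
\end{definition}

Both properties are invariant under equivalence. Since $\Aut(C)$ preserves each $C_i$, only transitivity has to be checked in the second.

A \emph{$t$-$(m,k,\lambda)$ design} is a set of $k$-subsets of $M$, called \emph{blocks}, such that each $t$-subset lies in exactly $\lambda$ blocks. For $j\leq t$, each $j$-subset then lies in $\lambda_j=\lambda\binom{m-j}{t-j}/\binom{k-j}{t-j}$ blocks. By inclusion-exclusion, the number of blocks meeting a $t$-subset $T$ in exactly $j$ points does not depend on $T$. In particular, the complements of the blocks also form a $t$-design.

The first lemma is due to Goethals and van Tilborg \cite{gvt}.

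\begin{lemma}\label{design}
Let $C$ be a completely regular code with minimum distance $\delta$ and $\z\in C$, and let $t=\lfloor\delta/2\rfloor$. For each $k\geq\delta$, the codewords of weight $k$ form a (possibly empty) $t$-design.
\end{lemma}

\begin{proof}
Every $t$-subset $T$ lies in $C_t$, so the number of codewords at distance $k-t$ from $T$ does not depend on $T$. These codewords are those of weight $k$ containing $T$, together with some of smaller weight. By induction on $k$, the number of the latter does not depend on $T$.
\end{proof}

\begin{lemma}\label{disjoint}
Suppose that distinct blocks of a $3$-$(16,6,\lambda)$ design share at most three points, and that $\lambda>0$. Then each block is disjoint from exactly $10-5\lambda/2$ blocks. In particular, $\lambda\in\{2,4\}$.
\end{lemma}

\begin{proof}
We have $(\lambda_0,\lambda_1,\lambda_2)=(28\lambda,21\lambda/2,7\lambda/2)$, and four or more points of a block $B$ lie in no other block. By inclusion-exclusion over the subsets of $B$, the required number is $\lambda_0-6\lambda_1+15\lambda_2-20\lambda+15-6+1=10-5\lambda/2$.
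\end{proof}

\begin{definition}
Let $D$ be a code of length $16$ and minimum distance $6$. The set of \emph{blocks at} a codeword $\alpha$ is
\[
\B_D(\alpha)=\{B\subseteq M\,:\,|B|=6,\ \alpha+B\in D\}.
\]
We call $D$ \emph{saturated} if $\B_D(\alpha)$ is a $3$-$(16,6,4)$ design for every $\alpha\in D$.
\end{definition}

Because the minimum distance is $6$, distinct blocks at $\alpha$ share at most three points.

\subsection{The Nordstrom-Robinson codes}
We use nothing about $\NR$ beyond its parameters, so the reader may take any of its constructions. The code $\PN$ is obtained by puncturing $\NR$ at an entry $p$, which we fix. The next lemma is the case of equality in the Johnson bound; see \cite{gs,szz}.

\begin{lemma}\label{johnson}
Every $(16,256,6)$ code $D$ is saturated. In particular, $\NR$ is saturated.
\end{lemma}

\begin{proof}
By translation it suffices to assume that $\z\in D$ and to count the blocks at $\z$ through three points $a,b,c$. Let $C$ be $D$ punctured at $c$, a code of size $256$ with minimum distance at least $5$. For $\gamma\in\F_2^{15}$, let $f(\gamma)$ be the number of $\beta\in C$ at distance $2$ or $3$ from $\gamma$. The corresponding sets $\beta+\gamma$ are pairwise disjoint and at most one has size $2$, so $f(\gamma)\leq5$. Also $f$ vanishes on the $256\cdot16$ vertices of $C\cup C_1$. Since
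\[
\sum_\gamma f(\gamma)=256\,(105+455)=5\,(2^{15}-256\cdot16),
\]
we have $f(\gamma)=5$ for all other $\gamma$. For $\gamma=\{a,b\}$, the five codewords are $\z$ and four words of weight $5$ containing $\gamma$. These four correspond to the blocks through $a,b,c$.
\end{proof}

\section{The minimum weight design}\label{sec:design}

Throughout this section $\B$ is a $3$-$(16,6,4)$ design in which distinct blocks share at most three points. Each pair of points lies in $14$ blocks, and by Lemma \ref{disjoint} \emph{no two blocks are disjoint}.

The four blocks through a triple $T$ are disjoint outside $T$, so they cover twelve of the other thirteen points. We denote the remaining point by $[T]$, and abbreviate $[\{a,b,c\}]$ to $[abc]$. Thus, for $y\notin T$, the set $T\cup\{y\}$ lies in no block if $y=[T]$, and in exactly one block otherwise.

Fix a block $B$, and note that $[T]\notin B$ for every triple $T\subset B$. We determine all the other blocks according to the size of their intersection with $B$.

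\begin{lemma}\label{label}
\begin{enumerate}
\item[(i)] Each point outside $B$ equals $[T]$ for exactly two triples $T\subset B$, and these are complementary in $B$.
\item[(ii)] For each pair $P\subset B$, exactly one block meets $B$ in $P$, namely
\[
B_P=P\cup\{[T]\,:\,P\subset T\subset B,\ |T|=3\}.
\]
\item[(iii)] For each $a\in B$, exactly six blocks meet $B$ in $\{a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\notin B$ and $S\subset B$, let $n(S,y)$ be the number of blocks through $y$ that meet $B$ precisely in $S$. Let $e(S,y)$ be the number of triples $T$ with $S\subset T\subset B$ and $[T]=y$. No block contains $y$ and four points of $B$. So inclusion-exclusion over the sets between $S$ and $B$ gives, for a point $a$ and a pair $P$ of $B$,
\begin{align*}
n(a,y)&=14-5\cdot4+(10-e(a,y))=4-e(a,y),\\
n(P,y)&=4-(4-e(P,y))=e(P,y).
\end{align*}
Summing over the ten points $y$ gives $\sum_y n(a,y)=30$ and $\sum_y n(P,y)=4$. Hence six blocks meet $B$ in $\{a\}$ and one meets $B$ in $P$, and the second displayed equation identifies that block. This proves (ii) and (iii).

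Any two of the six blocks in (iii) share at most two points outside $B$. Writing $n_y=n(a,y)$, we therefore have $\sum_y n_y(n_y-1)\leq 6\cdot5\cdot2$, and so
\[
\sum_y(n_y-3)^2=\sum_y n_y(n_y-1)-5\cdot30+90\leq0.
\]
Thus $e(a,y)=1$ for all $a$ and $y$. This says that the triples $T\subset B$ with $[T]=y$ partition $B$, which is (i).
\end{proof}

For an ordering $\pi=(a,b,c,a',b',c')$ of $B$, define
\[
X(\pi)=\{a,\ b,\ c,\ [a'bc],\ [ab'c],\ [abc']\},
\]
and call $\pi$ \emph{positive} if $X(\pi)$ is a block. The \emph{sign} of an ordering is taken relative to an arbitrary fixed ordering of $B$.

\begin{lemma}\label{three}
Every block meeting $B$ in three points has the form $X(\pi)$. The positive orderings are precisely the orderings of one sign.
\end{lemma}

\begin{proof}
Let $T\subset B$ be a triple and $T'=B\setminus T$. By Lemma \ref{label}(i), the nine points outside $B\cup\{[T]\}$ form a $3\times3$ grid, with the point
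\[
[(T\setminus\{u\})\cup\{v\}]=[(T'\setminus\{v\})\cup\{u\}]
\]
in row $u\in T$ and column $v\in T'$. By Lemma \ref{label}(ii), the block $B_{T\setminus\{u\}}$ consists of $T\setminus\{u\}$, the point $[T]$ and row $u$. Likewise $B_{T'\setminus\{v\}}$ consists of $T'\setminus\{v\}$, the point $[T]$ and column $v$.

A block $X\neq B$ through $T$ consists of $T$ and three cells of the grid. It shares at most three points with $B_{T\setminus\{u\}}$, so it has at most one cell in each row. It meets $B_{T'\setminus\{v\}}$, so it has a cell in each column. Its cells are therefore the graph of a bijection $a\mapsto a'$, $b\mapsto b'$, $c\mapsto c'$ from $T$ to $T'$, and $X=X(a,b,c,a',b',c')$.

The three such blocks partition the grid, so their bijections differ from one another by $3$-cycles. Moreover, permuting $a,b,c$ and $a',b',c'$ simultaneously changes neither $X(\pi)$ nor the sign of $\pi$. Hence, among the orderings that begin with the points of $T$, the positive ones are precisely those of one sign $\varepsilon(T)$.

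Now take any $a\in T$ and $a'\in T'$, and choose $\pi=(a,b,c,a',b',c')$ of sign $\varepsilon(T)$ with $T=\{a,b,c\}$. The ordering $\pi_1=(a',b,c,a,b',c')$ has sign $-\varepsilon(T)$. The set $X(\pi_1)$ shares exactly four points with the block $X(\pi)$, namely
\[
b,\quad c,\quad [a'b'c]=[abc'],\quad [a'bc']=[ab'c].
\]
So $\pi_1$ is not positive, and $\varepsilon(\{a',b,c\})=\varepsilon(T)$. Thus exchanging one point of $T$ does not change $\varepsilon(T)$, and $\varepsilon$ is constant.
\end{proof}

Fix $a\in B$. By Lemma \ref{label}(i) we may identify the ten points outside $B$ with the edges of the complete graph on $B\setminus\{a\}$, the point $[auv]$ being the edge $uv$. This graph has twelve pentagons, which we regard as sets of edges. For each positive ordering $(a,b,c,a',b',c')$, call the pentagon with successive vertices $c,b',c',b,a'$ \emph{forbidden}.

\begin{lemma}\label{one}
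The blocks meeting $B$ in $\{a\}$ are the sets $\{a\}\cup F$, where $F$ is a pentagon that is not forbidden.
\end{lemma}

\begin{proof}
Let $\{a\}\cup F$ be such a block, so that $F$ is a set of five edges. The block $B_{\{a,u\}}$ contains $a$ and all the edges at $u$, so $F$ has at most two edges at each of the five vertices $u$. Hence $F$ is a pentagon. If $\pi=(a,b,c,a',b',c')$ is positive, then the block $X(\pi)$ contains $a$ and the edges $[ab'c]=cb'$, $[a'bc]=b'c'$ and $[abc']=c'b$. So $F$ does not contain all three of these edges, and therefore $F$ is not forbidden.

There are $60$ positive orderings beginning with $a$, and each pentagon arises from at most $10$ of them. So at most six pentagons are not forbidden, and by Lemma \ref{label}(iii) all of them occur.
\end{proof}

\begin{proposition}\label{unique}
Let $\B^*$ be another design on $M$ satisfying the hypotheses of this section, and let $B^*\in\B^*$.
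\begin{enumerate}
\item[(i)] Given positive orderings $\pi$ of $B$ and $\pi^*$ of $B^*$, some permutation of $M$ maps $\B$ to $\B^*$ and $\pi$ to $\pi^*$.
\item[(ii)] If $B=B^*$, and $\B$ and $\B^*$ have the same blocks meeting $B$ in three points, then $\B=\B^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every block meets $B$. So Lemmas \ref{label}, \ref{three} and \ref{one} list all the blocks in terms of two pieces of data: the labelling $T\mapsto[T]$ for $T\subset B$, and the set of positive orderings of $B$.

For (i), the bijection $B\to B^*$ taking $\pi$ to $\pi^*$ preserves positivity by Lemma \ref{three}. By Lemma \ref{label}(i) it extends to a permutation of $M$ that respects the labellings. For (ii), both pieces of data are defined in terms of $B$ and the blocks meeting it in three points.
\end{proof}

\section{Complete transitivity of the Nordstrom-Robinson codes}\label{ctr}

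The design at each codeword of a saturated code satisfies the hypotheses of Section \ref{sec:design}. We write $[T]_\alpha$ for the point $[T]$ of the design at $\alpha$.

\begin{lemma}\label{radius}
A saturated code $D$ has covering radius at most $4$, and its punctured codes have covering radius at most $3$.
\end{lemma}

\begin{proof}
Let $\alpha\in D$, and let $S=T\cup\{y,z\}$ be a set of five entries. At least one of $y,z$ differs from $[T]_\alpha$, so some block $B$ at $\alpha$ contains at least four points of $S$. Then $\alpha+S$ is within distance $3$ of the codeword $\alpha+B$. Hence no vertex is at distance exactly $5$ from $D$, and so none is farther away. Taking $S$ to contain the deleted entry shows that no vertex is at distance exactly $4$ from a punctured code.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
After translating the two codes we may assume that $\alpha=\alpha^*=\z$. Choose a block of $\B_D(\z)$ through $a,b,c$. By Lemma \ref{three} it has a positive ordering that begins with $a,b,c$. Do the same for $D^*$. By Proposition \ref{unique}(i), after permuting the entries of $D$ we may assume that $(a,b,c)=(a^*,b^*,c^*)$ and $\B_D(\z)=\B_{D^*}(\z)$. It now suffices to show that $D=D^*$. Let
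\[
E=\{\beta\in D\cap D^*\,:\,\B_D(\beta)=\B_{D^*}(\beta)\},
\]
so that $\z\in E$.

Let $\beta\in E$ and let $B$ be a block at $\beta$. In both codes, $\beta+B$ is a codeword and $B$ is a block at $\beta+B$. The map $X\mapsto B+X$ permutes the $6$-subsets that meet $B$ in three points. So, in both codes, the blocks at $\beta+B$ meeting $B$ in three points are the sets $B+X$, where $X$ is a block at $\beta$ meeting $B$ in three points. Hence $\beta+B\in E$ by Proposition \ref{unique}(ii).

It follows that $E$ is itself a saturated code. By Lemma \ref{radius}, every codeword of $D$ or $D^*$ is within distance $4$ of $E$. As both codes contain $E$ and have minimum distance $6$, we conclude that $D=E=D^*$.
\end{proof}

\begin{corollary}\label{ct}
The codes $\NR$ and $\PN$ are completely transitive.
\end{corollary}

\begin{proof}
By Lemma \ref{johnson} and Theorem \ref{rigid}, $\Aut(\NR)$ is transitive on the tuples $(\alpha;a,b,c)$ consisting of a codeword and three distinct entries. An automorphism that takes one tuple to another also takes the point $[abc]_\alpha$ of the first to that of the second. So each of the following five families of vertices, indexed by these tuples, is an orbit:
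\[
\alpha,\quad \alpha+\{a\},\quad \alpha+\{a,b\},\quad \alpha+\{a,b,c\},\quad \alpha+\{a,b,c,[abc]_\alpha\}.
\]
For $i\leq3$, the family with $i$ added entries clearly contains $\NR_i$. A vertex of $\NR_4$ has the form $\alpha+S$ with $|S|=4$, and $S$ lies in no block at $\alpha$, since otherwise the vertex would be at distance $2$ from a codeword. So the last family contains $\NR_4$. By Lemma \ref{radius}, $\NR$ is completely transitive.

The stabiliser in $\Aut(\NR)$ of the deleted entry $p$ induces automorphisms of $\PN$, and it is transitive on the tuples $(\alpha;a,b,p)$. Write $\bar\alpha$ for $\alpha$ with the entry $p$ deleted. As before, the four families
\[
\bar\alpha,\quad \bar\alpha+\{a\},\quad \bar\alpha+\{a,b\},\quad \bar\alpha+\{a,b,[abp]_\alpha\}
\]
are orbits of this stabiliser, and the first three contain $\PN$, $\PN_1$ and $\PN_2$ respectively. A vertex of $\PN_3$ has the form $\bar\alpha+T$ with $|T|=3$, and $T\cup\{p\}$ lies in no block at $\alpha$, for the same reason as above. So the last family contains $\PN_3$, and Lemma \ref{radius} completes the proof.
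\end{proof}

\begin{remark}
Lemma \ref{johnson} and Theorem \ref{rigid} show that every $(16,256,6)$ code is equivalent to $\NR$, by a map taking any chosen entry to $p$. Applying this to extended codes shows that every $(15,256,5)$ code is equivalent to $\PN$. This is Snover's theorem.
\end{remark}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

Let $C$ be completely regular with $(m,\delta)=(16,6)$ or $(15,5)$. Put $D=C$ in the first case. In the second, let $D$ be the extension of $C$ by a new entry $\infty$. Then $D$ has length $16$ and minimum distance $6$, and we prove that it is saturated.

We first show that there is a $\lambda\in\{2,4\}$ such that $\B_D(\alpha)$ is a $3$-$(16,6,\lambda)$ design for every $\alpha\in D$. In each case $\lambda$ is defined without reference to $\alpha$, so we may translate $\alpha$ to $\z$. It will be positive because some two codewords of $C$ are at distance $\delta$.

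\medskip
\noindent\textbf{Case $(m,\delta)=(16,6)$.}
Let $\lambda+1$ be the number of codewords at distance $3$ from a vertex of $C_3$. Every triple $T$ lies in $C_3$, and the codewords at distance $3$ from $T$ are $\z$ and the words of weight $6$ containing $T$. So $\B_D(\z)$ is a $3$-$(16,6,\lambda)$ design, and $\lambda\in\{2,4\}$ by Lemma \ref{disjoint}.

\medskip
\noindent\textbf{Case $(m,\delta)=(15,5)$.}
Let $\lambda$ be the number of codewords at distance $3$ from a vertex of $C_2$. Every pair $P$ lies in $C_2$, so $P$ lies in exactly $\lambda$ codewords of weight $5$. These are disjoint outside $P$, so $3\lambda\leq13$. Each point lies in $7\lambda/2$ codewords of weight $5$, and hence $\lambda\in\{2,4\}$.

The codewords at distance $3$ from a triple $T$ are again $\z$ and the words of weight $6$ containing $T$. If $T$ lies in a codeword of weight $5$, necessarily unique, then $T\in C_2$, and so $T$ lies in $\lambda-1$ codewords of weight $6$. Otherwise $T\in C_3$, and so $T$ lies in a constant number $\mu$ of codewords of weight $6$. These are disjoint outside $T$, so $0\leq\mu\leq4$.

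Of the $91$ triples through a given point, $6\cdot7\lambda/2=21\lambda$ are of the first kind. Each codeword of weight $6$ through that point contains ten of the $91$ triples. Therefore
\[
0\equiv21\lambda(\lambda-1)+(91-21\lambda)\mu\equiv(\lambda-1)(\lambda-\mu)\pmod5,
\]
which forces $\mu=\lambda$. The blocks of $\B_D(\z)$ are the codewords of $C$ of weight $6$, and those of weight $5$ with $\infty$ adjoined. We have just shown that every triple, whether or not it contains $\infty$, lies in exactly $\lambda$ of them.

\medskip
Suppose now, in either case, that $\lambda=2$. Choose a block at some codeword of $D$, containing $\infty$ if $m=15$. By Lemma \ref{disjoint} another block is disjoint from it, so $C$ has two codewords at distance $m-4$. Translate one of them to $\z$. By Lemma \ref{design}, the complements of the codewords of weight $m-4$ form a non-empty $t$-design with blocks of size $4$, where $t=\lfloor\delta/2\rfloor$. Since $\delta>4$, two of these blocks share at most one point, so this design has $\lambda_2=1$. This gives $\lambda_3=1/7$ if $m=16$, and $\lambda_1=14/3$ if $m=15$, a contradiction in both cases.

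Hence $\lambda=4$ and $D$ is saturated. By Lemma \ref{johnson} and Theorem \ref{rigid} there is an equivalence from $D$ to $\NR$. If $m=15$ we may choose it to map $\infty$ to $p$, and it then induces an equivalence from $C$ to $\PN$. In both cases $C$ is completely transitive by Corollary \ref{ct}. \qed

\end{document}
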